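\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Lap}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact ground states, a magnon gap bound and activated large-spin thermodynamics for the dipolar Hamiltonian of the Gd$_2$Sn$_2$O$_7$ pyrochlore antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the spin Hamiltonian of Gd$_2$Sn$_2$O$_7$ with the dipolar interaction kept to infinite range. The six Palmer--Chalker states are proved to be its only classical ground states, in a region of couplings that contains those refined from neutron scattering. A closed formula bounds the harmonic magnon energies from below at every wave vector, by $0.89$~K for the standard couplings. For the interacting quantum model we prove that the free energy, energy and entropy converge at large spin to those of the gapped magnon gas. In this limit the activated heat capacity follows from the Hamiltonian alone, with no assumption about the order or the excitations.
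\end{abstract}

\maketitle

Antiferromagnetic exchange between neighboring Heisenberg spins leaves the pyrochlore lattice with an extensive family of classical ground states. The fate of a rare-earth pyrochlore is therefore decided by weaker forces, notably the dipolar interaction~\cite{GGG}. Gd$_2$Sn$_2$O$_7$ (GSO) is the simplest example. It orders near 1~K~\cite{Wills} in the four-sublattice state of Palmer and Chalker (PC)~\cite{PC}. Muons nevertheless continue to relax far below the transition~\cite{Bonville}, which has suggested that some low-energy excitations survive the ordering.

Quilliam \textit{et al.}~\cite{Quilliam} found instead that the magnetic specific heat $C_m$ is activated. They fitted it with a gas of free magnons about the PC state~\cite{DG}, with a gap of 1.24~K. Neutron spectroscopy~\cite{Stewart} and spin resonance~\cite{Sosin} later supported this picture. Sosin \textit{et al.}~\cite{Sosin} also expressed the $k=0$ frequencies through numerical Ewald sums, and Paddison \textit{et al.}~\cite{Paddison} refined the exchange constants.

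The theory behind these fits has three steps which, to our knowledge, have not been proved. First, the PC state must be the ground state. The evidence consists of mean-field theory, local stability and simulations~\cite{PC,DG}. The Luttinger--Tisza method does not settle the matter: without further-neighbor exchange, Ewald summation puts the lowest eigenvalue at $(\frac12\frac12\frac12)$, slightly below that of the PC state~\cite{EG,CYS}. Recent semidefinite extensions of that method have been applied to two-dimensional models~\cite{Paul}. Second, the magnons must be gapped throughout the zone, which has been checked on grids of wave vectors~\cite{DG}. Third, free magnons must exhaust the entropy of the quantum spins. Theorems of this last kind are known for Heisenberg ferromagnets~\cite{CS,CG,CGS,Klippel}, whose quantum ground state is explicit.

Here we prove the first two steps at realistic couplings, and the third in the limit of large spin. We write the dipolar energy exactly as a nearest-neighbor term plus a positive remainder that nearly vanishes in the PC state. The fixed length of the spins then outweighs the small energy that modulated states can gain.

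The Hamiltonian is
\begin{equation}
H=\sum_{i<j}J_{ij}\,S_i\cdot S_j+D_a\sum_i(S_i\cdot\hat z_i)^2
+D\sum_{i<j}\frac{S_i\cdot S_j-3(S_i\cdot\hat r_{ij})(S_j\cdot\hat r_{ij})}{r_{ij}^3}.
\end{equation}
Here $\hat z_i$ is the local trigonal axis. The exchange constants are $J_1$, $J_2$, $J_{3a}$ (along chains) and $J_{3b}$ (across hexagons), and positive values are antiferromagnetic. The lattice is periodic with $N=4L^3$ sites, $L\ge3$, and the dipolar sum is the Ewald sum without its zero-wave-vector term. We set the nearest-neighbor distance, $D$ and $k_{\rm B}$ to one. Define
\[
J=J_1-\max(6J_2,-2J_2),\qquad j=\max(J_{3a}-J_2,0)+\max(J_{3b},0).
\]
The main region of interest is
\begin{equation}\label{region}
J\ge4,\qquad D_a\ge2.32,\qquad j=0 .
\end{equation}
It contains the standard three-term model of GSO, with $J_1=0.273$~K, $D_a=0.141$~K and $D=0.0493$~K~\cite{DG,Sosin}. It also contains both refinements of Ref.~\cite{Paddison}, which have $J_1=0.319$~K and either $J_2$ or $-J_{3b}$ close to $0.005J_1$.

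Label the sublattices by $d_a=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. The sites of up and down tetrahedra lie at $\pm d_a/\sqrt8$ from their centers, and $\hat z_a=d_a/\sqrt3$. The patterns $S_a=d_a\times w/\sqrt2$ form the \emph{PC space}. The six PC states are those for which $w$ is a unit vector along a cubic axis. The PC space is an irreducible representation of the tetrahedral group that occurs once among the $k=0$ patterns. Hence every symmetric interaction matrix acts on it as a scalar. Let $e_0$ be this scalar for $H$, and put
\[
\Q=H-e_0\sum_i|S_i|^2 .
\]
This quadratic form differs from $H$ by a constant, for classical and for quantum spins. The PC states are null vectors of its matrix. The harmonic spin-wave Hamiltonian is therefore $\Q$ evaluated on the transverse spin components. We write its energies as $\varepsilon_a(k)=S\omega_a(k)$, $a=1,\dots,4$.

\medskip\noindent
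\textbf{Theorem 1.} \textit{In the region (\ref{region}), the six PC states are the only classical ground states, for every $L$.}

\medskip\noindent
\textbf{Theorem 2.} \textit{At every wave vector $\varepsilon_a(k)\ge\Delta_0$, with $\Delta_0>0$ given by Eq.~(\ref{gap}). This holds in the region (\ref{region}), and more generally under the positivity conditions stated with that equation.}

\medskip\noindent
\textbf{Theorem 3.} \textit{Take quantum spins of length $S$ with couplings in the region (\ref{region}), at temperature $T=S\tau$ with $\tau>0$ fixed. As $L,S\to\infty$, in any order or jointly,}
\begin{equation}\label{free}
-\frac{\tau}{N}\ln\Tr e^{-\Q/T}\ \longrightarrow\ 
f(\tau)=\frac\tau4\sum_a\int_{\rm BZ}\frac{d^3k}{|{\rm BZ}|}\,
\ln\Big[2\sinh\frac{\omega_a(k)}{2\tau}\Big].
\end{equation}
\textit{The energy and entropy converge likewise. In particular, with $C_m$ taken per spin,}
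\begin{equation}\label{entropy}
\limsup\int_0^T C_m(T')\frac{dT'}{T'}\le\frac{1+\Delta_0/T}{e^{\Delta_0/T}-1}.
\end{equation}

The scaling in Theorem 3 holds $T/\Delta_0$ fixed. Every decimal constant in the proofs comes from an elementary expression that is given explicitly.

\bigskip
We begin by splitting the dipolar interaction, using Onsager's device of smeared charges~\cite{Onsager}. The outcome is an exact relative of the projective equivalence of spin ice~\cite{IMS}. Spread each moment over a ball of radius $R=\sqrt3/2$, with density and form factor
\[
g(r)=\frac{15}{8\pi R^3}\Big(1-\frac{r^2}{R^2}\Big),\qquad
F=\frac{15\,[(3-x^2)\sin x-3x\cos x]}{x^5},
\]
where $x$ is $R$ times the wave number. Let $W\ge0$ be the Coulomb energy of the charge $\rho=-\sum_iS_i\cdot\nabla g(r-r_i)$. The overlap $\kappa=g*g$ is
\[
\kappa(r)=\frac{15}{14\pi R^3}\Big(1-7h^2+\frac{35}4h^3-\frac72h^5+\frac34h^7\Big),\qquad h=\frac r{\sqrt3}\le1 .
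\]
Second neighbors are at distance $2R$. By Newton's theorem, smeared and point dipoles therefore interact identically beyond nearest neighbors. Differentiating $1/r-\kappa*(1/r)$ twice shows that the dipolar energy equals $W$, plus a multiple of $\sum|S_i|^2$, plus
\[
B\,S_i\cdot S_j-C(S_i\cdot\hat r_{ij})(S_j\cdot\hat r_{ij})
\]
on each nearest-neighbor bond. The constants are
\[
B=1-4\pi\int_0^1\kappa\, r^2dr=0.2025\ldots,\qquad C=3B+4\pi\kappa(1)=1.5453\ldots
\]

Nearest-neighbor terms are best resolved into the symmetry modes of a tetrahedron~\cite{Yan}. Write its four spins as $S_a=M+A\,d_a$. Parametrize the matrix $A$ by $A_{11}=\Lambda_1$, $A_{23}=(s_1+w_1)/\sqrt2$, $A_{32}=(s_1-w_1)/\sqrt2$ and cyclic permutations. The vector $X=(M,\Lambda,s,w)$ has $|X|^2=\frac14\sum_a|S_a|^2$, and $\varrho=|X|^2-|w|^2$ is its weight outside the PC space. Put $J'=J+B$ and $\tr\Lambda=\sum_\alpha\Lambda_\alpha$. Up to a multiple of $|X|^2$, the six bonds (with exchange $J$) and half of the single-ion terms sum to $4q$, where
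\begin{equation}\label{q}
q=2J'|M|^2+C|s|^2+\frac C2\big[|\Lambda|^2+(\tr\Lambda)^2\big]
+\Big(\frac{D_a}6-\frac C4\Big)\big[(\tr\Lambda)^2+|M+\sqrt2s|^2\big].
\end{equation}
In the region (\ref{region}),
\begin{equation}\label{qlow}
q\ge8.4|M|^2+1.545|s|^2+0.7725\big[|\Lambda|^2+(\tr\Lambda)^2\big]\ge0.7725\,\varrho .
\end{equation}

To include further neighbors, let $\mathcal Y-2$ be the nearest-neighbor adjacency matrix. Then $0\le\mathcal Y\le8$, and counting two-step paths shows that the adjacency matrices for $J_2$ and $J_{3a}$ add up to $\mathcal Y^2-6\mathcal Y+2$. Moreover $J_1\mathcal Y+J_2(\mathcal Y^2-6\mathcal Y)\ge J\mathcal Y$. What remains is $-\frac12\sum|S_i-S_j|^2$ over the two kinds of third-neighbor pairs, multiplied by $J_{3a}-J_2$ and by $J_{3b}$. Each site has six neighbors of each kind. With $\lambda$ the eigenvalue of $W$ on the PC space, we obtain for vectors $S_i$ of arbitrary length
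\begin{equation}\label{split}
\Q\ge4\sum_tq_t+W-(\lambda+6j)\sum_i|S_i|^2 ,
\end{equation}
where $t$ runs over all tetrahedra.

The profile $g$ was chosen because $\lambda$ is small. The reciprocal vectors are $G=\pi\mathbf h/\sqrt2$, with integer indices of equal parity. The PC pattern has structure factor $v\times w/\sqrt2$, where $v=\frac14\sum_ad_ae^{-i\pi\mathbf h\cdot d_a/4}$. Up to a phase, $v$ takes three forms:
\begin{itemize}
\item for odd indices, $v=d_a/2$ with $d_a\equiv\pm\mathbf h$ modulo 4;
\item for even indices that all agree modulo 4, $v=0$;
\item otherwise, $v$ is the unit vector along the axis of the exceptional index.
\end{itemize}
Let $m_n=\frac16\sum_{|\mathbf h|^2=n}|\mathbf h\times v|^2$, and let $F_n$ be the form factor at $x^2=3\pi^2n/8$. Then $\lambda$, and the same sum $\Theta$ with an extra factor $G^{-2}$, are
\[
\lambda=\sqrt2\,\pi\sum_n\frac{m_nF_n^2}{n},\qquad
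\Theta=\frac{2\sqrt2}{\pi}\sum_n\frac{m_nF_n^2}{n^2}.
\]
Only neighboring balls overlap, so Parseval's identity for $\int\rho^2$ gives
\[
\sum_nm_nF_n^2=\frac{2\sqrt2}{\pi^2}\big[-\kappa''(0)+3\kappa'(1)-\kappa''(1)\big]=0.1762\ldots
\]
The shells in Table~\ref{shells} supply $0.0873$ of this total. They contribute less than $6.21\times10^{-3}$ to $\sum m_nF_n^2/n$, and less than $5.40\times10^{-4}$ to $\sum m_nF_n^2/n^2$. All other contributing shells have $n\ge51$. Hence
\begin{equation}\label{lam}
\lambda<\lambda_0\equiv0.0354,\qquad\Theta<5.18\times10^{-4}.
\end{equation}
As an independent check, our dipolar energy per spin in the PC state is $\lambda-B-C/2-2\pi\kappa(0)/3=\lambda-2.075$. The Ewald sums of Ref.~\cite{Sosin}, with the same-sublattice term $-\pi/(6\sqrt2)$ restored, give $-2.044$, so that $\lambda\simeq0.031$.

\begin{table}[h]
\caption{\label{shells}All shells with $n<51$ and $m_n\ne0$.}
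\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
$\mathbf h$&220&311&331&420&422&511&531&442&620&533\\
$n$&8&11&19&20&24&27&35&36&40&43\\
$m_n$&16&32&32&64&32&32&192&128&160&128\\
$100F_n$&2.821&$-3.222$&$-1.637$&$-1.095$&0.570&1.167&0.820&0.682&0.128&$-0.213$
\end{tabular}
\end{ruledtabular}
\end{table}

\bigskip
Theorem 2 now follows from a single tetrahedron. Drop $W$ from Eq.~(\ref{split}) and use $\sum_i|S_i|^2=2\sum_t|X_t|^2$. This gives
\[
\Q\ge4\sum_t\big(q_t-\delta|X_t|^2\big),\qquad\delta=\lambda_0/2+3j .
\]
About the state $w=(0,0,1)$ the transverse spin is $\sqrt S\,(x_ad_a^1/\sqrt2,\ x_ad_a^2/\sqrt2,\ y_a)$, with $[x_a,y_a]=i$. Expand $x_a$ and $y_a$ in the orthonormal vectors $\frac12(1,d_a^1,d_a^2,d_a^3)$, with coefficients labeled $0,1,2,3$. Omitting a common factor $\sqrt S/2$,
\begin{gather*}
\Lambda=(x_0/\sqrt2,\ x_0/\sqrt2,\ y_3),\qquad M_3=y_0,\qquad s_3=x_3,\qquad w_3=0,\\
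M_1=x_1/\sqrt2,\qquad s_1=x_1/2+y_2/\sqrt2,\qquad w_1^2=(s_1-\sqrt2M_1)^2,
\end{gather*}
and the second line also holds with $1\leftrightarrow2$.

In the first block the coordinates $(\sqrt2x_0+y_3)/\sqrt3$ and $(x_0-\sqrt2y_3)/\sqrt3$ have stiffnesses
\[
U_A=\frac{5C}4+\frac{D_a}2-\delta,\qquad U_E=\frac C2-\delta .
\]
Their conjugate momenta are $(\sqrt2M_3-s_3)/\sqrt3$ and $(M_3+\sqrt2s_3)/\sqrt3$. The matrix of the form in these momenta has entries
\[
V_A=\frac{4J'+C}3-\delta,\qquad V_E=\frac{2J'}3-\frac C{12}+\frac{D_a}2-\delta,\qquad V_\times=\frac{\sqrt2}3(2J'-C).
\]
In the second block $(M_1,s_1)$ is conjugate to $2(s_2,-M_2)$. Each of these pairs carries the matrix $V$, with $V_A$ lowered by $3\delta$ because of $w_1$ and $w_2$.

The frequencies of one tetrahedron are $2S$ times the square roots of the eigenvalues of the product of the coordinate and momentum matrices. Put $\mathsf t=U_AV_A+U_EV_E$ and $\mathsf d=V_AV_E-V_\times^2$. The lowest frequency is $\Delta_0/2$, where
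\begin{equation}\label{gap}
\Delta_0^2=16S^2\min\Big\{\frac{\mathsf t-\sqrt{\mathsf t^2-4U_AU_E\,\mathsf d}}2,\ \frac{\mathsf d-3\delta V_E}4\Big\},
\end{equation}
provided $U_A$, $U_E$, $V_E$ and $\mathsf d-3\delta V_E$ are positive. Equation~(\ref{qlow}) guarantees this in the region (\ref{region}).

The lowest frequency of a positive Hamiltonian $\frac12z^{\sf T}hz$ is the largest $\varepsilon$ with $h+i\varepsilon\Omega\ge0$, where $\Omega$ is the symplectic matrix. The up tetrahedra partition the sites, so their sum obeys this inequality with $\varepsilon=\Delta_0/2$. So do the down tetrahedra. Adding the two inequalities proves Theorem 2.

For the standard model, $(U_A,U_E,V_A,V_E,V_\times)=(3.344,\,0.755,\,8.151,\,5.110,\,4.683)$. With $S=7/2$ this gives $\Delta_0>0.89$~K, compared with 1.24~K for the lowest $k=0$ mode~\cite{Sosin}. The best fit of Ref.~\cite{Quilliam}, which in our convention is $-J_2=J_{3a}=0.01J_1$, gives $\Delta_0>0.61$~K.

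\bigskip
For the ground state we cannot simply drop $W$, since that loses $\lambda$ per spin. We show that the loss occurs only where the order parameter varies. The tetrahedra form a diamond lattice. Let $\Lap$ be its second-neighbor Laplacian, so that $\langle w,\Lap w\rangle$ is the sum of $|w_t-w_{t''}|^2$ over all paths $t,t',t''$ of length two. Its symbol is $8\nu(k)$, with
\[
\nu=\tfrac12\sum_e\sin^2(k\cdot e)=\tfrac12(3-c_1c_2-c_2c_3-c_3c_1)\ge k^2-\tfrac29k^4 .
\]
Here $e$ runs over the six bond directions and $c_\alpha=\cos\sqrt2k_\alpha$. We claim that, as quadratic forms,
\begin{equation}\label{remainder}
W-\lambda\sum_i|S_i|^2\ge-6\lambda_0\sum_t\varrho_t-\langle w,\varphi(\Lap)w\rangle,\qquad
\varphi(x)=\min\Big(2\lambda_0,\frac{cx}4\Big),\quad c=0.038 .
\end{equation}

Consider a Bloch wave $S_i=b_ae^{ik\cdot r_i}$ with $k$ in the first zone and $|b|^2=\frac14\sum|b_a|^2$. Write $b=p+\xi$, where $p$ is the projection on the PC space. Energies and integrals are taken per spin. Let $\Phi_p$ be the periodic, zero-mean Coulomb potential of the pattern $p$. Then
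\[
\int|\nabla\Phi_p|^2=8\pi\lambda|p|^2,\qquad\int|\Phi_p|^2=8\pi\Theta|p|^2,\qquad
\int\bar\rho_{b'}\Phi_p=2\lambda\langle b',p\rangle
\]
for any periodic pattern $b'$. We use the variational bound $W\ge{\rm Re}\int\bar\rho\,\Phi-\frac1{8\pi}\int|\nabla\Phi|^2$ with $\Phi=\theta e^{ik\cdot r}\Phi_p$ and $0\le\theta\le1$. Each site is an inversion center about which $\Phi_p$ is odd, so terms odd in $k$ vanish:
\begin{equation}\label{trial}
W\ge(2\theta-\theta^2)\lambda|p|^2-\theta^2\Theta k^2|p|^2
-\theta\Big|\frac14\sum_a\int(1-\cos k\cdot r)\,\bar b_a\cdot\nabla g(r)\,\Phi_p(r_a+r)\,d^3r\Big| .
\end{equation}

Split each $b_a$ into parts $b_\perp$ and $b_\parallel$, perpendicular and parallel to $k$. For a unit vector $e$, the weight $(e\cdot\nabla g)^2\propto(e\cdot r)^2$ has total mass $5/(\pi R^3)$. Under this weight $(k\cdot r)^2/2$ has mean $R^2k^2/14$ and variance $R^4k^4/147$ if $e\perp k$. If $e\parallel k$, the mean is tripled and the variance doubled. The function $1-\cos k\cdot r$ is a nonnegative 1-Lipschitz function of $(k\cdot r)^2/2$ that vanishes at zero. Its means $\gamma_\perp,\gamma_\parallel$ and its variances are therefore no larger.

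Replacing $1-\cos k\cdot r$ by its means turns the last sum in Eq.~(\ref{trial}) into $-2\lambda\langle\gamma_\perp b_\perp+\gamma_\parallel b_\parallel,p\rangle$. The residual charge in a ball has squared $L^2$ norm at most $\frac{5R}{147\pi}k^4(|b|^2+|b_\parallel|^2)$, on average over $a$. Balls of one sublattice are disjoint, so the integral of $|\Phi_p|^2$ over a ball is at most its integral over a cell, $32\pi\Theta|p|^2$.

Next, $|p_\parallel|^2=\frac12|\hat k\times w|^2\le\frac12|p|^2$. The PC space thus makes an angle of at least $\pi/4$ with the patterns parallel to $k$, and so $|p||b_\parallel|\le\cos^2(\pi/8)|b|^2<0.854|b|^2$. By the Cauchy--Schwarz inequality, the two subtracted terms of Eq.~(\ref{trial}) are at most $\theta k^2|b|^2$ times
\[
\Theta+\frac{\lambda R^2}7(1+0.854\sqrt2)+\Big[\frac{160R\,\Theta}{147}(1+0.854^2)\Big]^{1/2}
<0.00052+0.00838+0.02906<c .
\]
For $k^2\le2\lambda_0/c=1.863\ldots$ we choose $\theta=1-ck^2/2\lambda_0$ and find
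\begin{equation}\label{smallk}
\lambda|b|^2-W\le\lambda_0|\xi|^2+\Big(ck^2-\frac{c^2k^4}{4\lambda_0}\Big)|b|^2 .
\end{equation}

Up and down tetrahedra carry the amplitudes $b_ae^{\pm ik\cdot d_a/\sqrt8}$. Let $\varrho_k$ be the sum of their two weights $\varrho$. The average amplitude is $b_a\cos(k\cdot d_a/\sqrt8)$, and its weight outside the PC space is at most $\varrho_k/2$. The cosines lie within $\epsilon$ of $1-\epsilon$, where $\epsilon=3k^2/32<0.175$. Hence $(1-\epsilon)|\xi|\le\sqrt{\varrho_k/2}+\epsilon|b|$. Using $(x+y)^2\le1.36x^2+3.78y^2$ we get
\[
|\xi|^2\le\varrho_k+0.049k^4|b|^2 .
\]
Since $c^2/4\lambda_0-0.049\lambda_0>2c/9$, the right side of Eq.~(\ref{smallk}) is at most $\lambda_0\varrho_k+c\nu|b|^2$.

In the rest of the zone $\nu\ge1$. Indeed, $\nu<1$ forces the three $c_\alpha$ to have the same sign, which inside the zone must be positive. There $\nu$ increases along rays, and it already exceeds one on the sphere $k^2=2\lambda_0/c$. Since $W\ge0$ and $c>\lambda_0$, we conclude that at every $k$
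\[
\lambda|b|^2-W\le\lambda_0\varrho_k+\min(\lambda_0,c\nu)|b|^2 .
\]
Summed over Bloch waves, the right side is $4\lambda_0\sum_t\varrho_t+\langle X,\varphi(\Lap)X\rangle$. Bounding $\varphi$ by $2\lambda_0$ on the components other than $w$ gives Eq.~(\ref{remainder}).

\bigskip
The length of the spins enters through the following rigidity property of one tetrahedron. \textit{In the region (\ref{region}), if four unit spins have $q\le0.16$, then some PC state $\sigma$ satisfies}
\begin{equation}\label{rigid}
|X-\sigma|^2\le2.5\,q .
\end{equation}

To prove it, note that the four length constraints are equivalent to $|X|=1$ and $M\cdot A_1+A_2\cdot A_3=0$ with its cyclic permutations, where $A_\alpha$ are the columns of $A$. With $s^\pm=s\pm\sqrt2M$, the first of these three equations reads
\[
w_2w_3=(s^-\times w)_1+\sqrt2w_1(\Lambda_2-\Lambda_3)-\sqrt2\Lambda_1s^-_1+\sqrt2(\tr\Lambda)s_1+s^+_2s^+_3-2M_2M_3 .
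\]
Equation~(\ref{qlow}) gives $w\ne0$. Put $u=w/|w|$, $x_\alpha=u_\alpha^2$, $\beta=(u_2u_3,u_3u_1,u_1u_2)$ and $Z=|w|^2|\beta|^2$. Take the scalar product of the three equations with $\beta$. The terms $w_1(\Lambda_2-\Lambda_3)$ cancel, leaving
\begin{equation}\label{Z}
Z=|w|\,s^-\cdot(u\times\beta)-\sqrt2\sum_\alpha\Lambda_\alpha\beta_\alpha s^-_\alpha+\sqrt2(\tr\Lambda)\,\beta\cdot s+\tfrac12I(s^+)-I(M).
\end{equation}
Here $I(v)=(u\cdot v)^2-\sum x_\alpha v_\alpha^2$ lies between $-|v|^2$ and $\frac23(u\cdot v)^2$.

We seek an upper bound on $Z$ and may assume $\beta\ne0$. Let $Y=[s^-\cdot(u\times\beta)]^2/|\beta|^2$. Then
\begin{equation}\label{CS}
Y+4\sum_\alpha(\beta_\alpha s^-_\alpha)^2\le|s^-|^2 .
\end{equation}
To see this, put $\Pi=x_1x_2x_3$. We have $(u\times\beta)_1=u_1(x_2-x_3)$, $|u\times\beta|^2=|\beta|^2-9\Pi$ and $(x_2-x_3)^2\le(1-4x_2x_3)(1-x_1)^2$. Consequently
\[
\sum_\alpha\frac{(u\times\beta)_\alpha^2}{1-4\beta_\alpha^2}\le|\beta|^2-9\Pi+4\Pi\sum_\alpha(1-x_\alpha)^2\le|\beta|^2 .
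\]
The Cauchy--Schwarz inequality gives Eq.~(\ref{CS}), and the case $4\beta_\alpha^2=1$ follows by continuity.

Choose a unit vector $n$ normal to $u$ and $\beta$. A subscript $n$ denotes the component along it, and a prime the projection perpendicular to it. Write $Z=\frac32Z-\frac12Z$, insert Eq.~(\ref{Z}) in the first term, and complete squares using $|\beta|^2\le\frac13$:
\[
Z\le\tfrac98Y+\tfrac52\sum_\alpha(\beta_\alpha s^-_\alpha)^2+0.45|\Lambda|^2+1.1(\tr\Lambda)^2+0.35|s'|^2+\tfrac12|s^{+\prime}|^2+\tfrac32|M|^2 .
\]
By Eq.~(\ref{CS}) and $Y\le(s_n^-)^2$, the first two terms are at most $\frac98(s_n^-)^2+\frac58|s^{-\prime}|^2$. Furthermore,
\[
\tfrac98(s_n^-)^2\le1.5s_n^2+9M_n^2,\qquad
\tfrac58|s^{-\prime}|^2+\tfrac12|s^{+\prime}|^2+0.35|s'|^2\le1.5|s'|^2+9|M'|^2 .
\]
Comparison with Eq.~(\ref{qlow}) now gives
\begin{equation}\label{Zfinal}
Z\le1.5|s|^2+10.5|M|^2+0.45|\Lambda|^2+1.1(\tr\Lambda)^2\le0.64\,(2.25q-\varrho).
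\end{equation}

Since $|w|^2=1-\varrho$ and $2.25q\le0.36$, it follows that $|\beta|^2\le0.64\times0.36$. Let $x_3$ be the largest $x_\alpha$. From $|\beta|^2\ge(1-x_3)/2$ we get $x_3>\frac12$. Then $|\beta|^2\ge x_3(1-x_3)$ gives $x_3\ge0.64$, and so $Z\ge0.64(|w|^2-w_3^2)$. Equation~(\ref{Zfinal}) becomes $1-w_3^2\le2.25q$. Thus $|w_3|\ge0.8$, and the nearest PC state has $|X-\sigma|^2=2(1-|w_3|)\le2.5q$, as claimed.

\bigskip
We can now prove Theorem 1. Take unit spins and call a tetrahedron \emph{good} if $q_t\le0.16$. Give a good tetrahedron the label $\sigma_t$ of Eq.~(\ref{rigid}), identified with its vector $w$. Give a bad one the label $\sigma_t=0$.

Consider two adjacent good tetrahedra whose labels prescribe the directions $n$ and $n'$ for their common spin $S_i$. Orthogonal labels give $n\cdot n'=\pm\frac12$, and opposite labels give $n'=-n$. In every case
\[
|\sigma_t-\sigma_{t'}|^2\le(2+\sqrt3)\big(|S_i-n|^2+|S_i-n'|^2\big).
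\]
Squared distances between PC labels take the values $0,2,4$, so they obey the triangle inequality. Each diamond bond lies on six paths of length two. A bad tetrahedron is the middle of six paths, which together contribute at most 16. It is an end of twelve paths, each contributing at most 1. Since $24(2+\sqrt3)<90$,
\begin{equation}\label{walls}
\langle\sigma,\Lap\sigma\rangle\le90\sum_{t\ \rm good}|X_t-\sigma_t|^2+28N_{\rm bad}.
\end{equation}
Write $w=\sigma+(w-\sigma)$ and use $(x+y)^2\le\frac32x^2+3y^2$ with the two bounds on $\varphi$:
\[
6\lambda_0\sum_t\varrho_t+\langle w,\varphi(\Lap)w\rangle\le6\lambda_0\sum_t|X_t-\sigma_t|^2+\frac{3c}8\langle\sigma,\Lap\sigma\rangle .
\]
On the right, a good tetrahedron is charged at most $2.5\,(0.2124+1.2825)\,q_t<3.74\,q_t$. A bad one is charged $0.2124+0.399<3.83\,q_t$. With Eqs.~(\ref{split}) and (\ref{remainder}) we arrive at
\begin{equation}\label{main}
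\Q\ \ge\ \Q^\flat\equiv\sum_t(4q_t-6\lambda_0\varrho_t)-\langle w,\varphi(\Lap)w\rangle\ \ge\ 0.17\sum_tq_t .
\end{equation}
The first inequality holds between quadratic forms, and the second for unit spins. If $\Q=0$, every tetrahedron is in a PC state. The six states give six different directions at each site, so neighboring labels agree. This proves Theorem 1.

The second inequality in Eq.~(\ref{main}) holds, with the same proof, on any set of tetrahedra, when $\Lap$ is built from the paths inside that set. This is what allows us to treat the quantum model without first selecting an ordered state.

\bigskip
We turn to Theorem 3. As for the ferromagnet~\cite{CS,CG}, the lower bound comes from cutting the system into boxes. Here the cutting must handle a nonsummable interaction without creating new classical minima.

The form $\mathcal P=\Q-\Q^\flat$ is nonnegative. Its Bloch matrix is bounded, and continuous except at $k=0$. Let $\chi(k)\in[0,1]$ be continuous, cubic symmetric and zero near $k=0$. Let $\partial X$ be the list of differences $X_t-X_{t''}$ along paths of length two. As a form in the spins, $|\partial X|^2$ has the scalar symbol $4\nu$, which vanishes only at $k=0$. Therefore $\chi\mathcal P=\langle\partial X,\mathcal K\,\partial X\rangle$ for a kernel $\mathcal K\ge0$ with continuous symbol. Similarly, $\varphi(\Lap)=\partial^\dagger\psi(\partial\partial^\dagger)\partial$ with the continuous function $\psi(x)=\varphi(x)/x$.

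A box consists of the spins of a block of $\ell^3$ up tetrahedra. Keeping only the tetrahedra and paths inside it, define
\[
\Q_\Box=\Q^\flat_\Box+\langle\partial_\Box X,\mathcal K\,\partial_\Box X\rangle-\eta|\partial_\Box X|^2,\qquad\eta>0 .
\]
Equations~(\ref{rigid}) and (\ref{walls}) bound $|\partial_\Box X|^2$ by a fixed multiple of $\sum q_t$. For small $\eta$ we thus have
\begin{equation}\label{box}
\Q_\Box\ge0.1\sum_{t\subset\Box}q_t
\end{equation}
on unit spins, for all $\ell$ and $\chi$. The tetrahedra of a box form one connected set, apart from $O(\ell)$ isolated ones on its edges. So $\Q_\Box$ has $6^{O(\ell)}$ minima. Each is a PC state on every component and a null vector of the matrix of $\Q_\Box$. By Eqs.~(\ref{rigid}) and (\ref{box}), the Hessians at the minima have spectra in a fixed compact interval of $(0,\infty)$.

Tile the lattice with boxes and average $\sum\Q_\Box$ over all translations of the tiling. Leftover up tetrahedra, a fraction $O(\ell/L)$, are treated as boxes of size one. The kernel $\mathcal K$ is a norm limit of finite-range kernels, and $\psi$ is a uniform limit of polynomials. For such approximants the cutting changes only a boundary layer, whose averaged effect has norm $O(1/\ell)$. The total error is thus $o(1)|\partial X|^2$, which the $\eta$ term absorbs when $\ell$ and $L/\ell$ are large. The omitted terms $4q_t-6\lambda_0\varrho_t$ are nonnegative. Hence the average is at most $\Q^\flat+\chi\mathcal P\le\Q$.

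A nonnegative real quadratic form in the spin operators is a sum of squares of Hermitian operators. The last inequality therefore holds for quantum spins. Convexity of $\ln\Tr e^{-(\cdot)}$ gives
\begin{equation}\label{product}
\Tr e^{-\Q/T}\le\prod_\Box\Tr e^{-\Q_\Box/T}.
\end{equation}

Now fix a box of $N_\Box$ spins and let $S\to\infty$. The upper coherent-state symbol of $\Q_\Box$ is $(S+1)^2\Q_\Box(n)+O(S)$, where $n$ is a configuration of unit vectors. The Berezin--Lieb inequality~\cite{Lieb} bounds the trace by $(2S+1)^{N_\Box}$ times the average Boltzmann weight of this symbol. The minima are nondegenerate, so this bound is uniform in $S$ for every $\tau$. Applied at $2\tau$, it shows that levels above $ES$ contribute $O(e^{-E/2\tau})$.

An eigenvector with energy below $ES$ has coherent-state weight $O(\zeta^{-2})$ farther than $\zeta/\sqrt S$ from the minima. Coherent states within that distance contain a bounded mean number of Holstein--Primakoff bosons and fill a bounded phase-space volume. Up to a norm error $O(1/\zeta)$, the eigenvector is therefore a sum, over the minima, of vectors with bounded mean boson number. Such vectors lie in a compact subset of Fock space, and those of different minima become orthogonal.

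At a minimum $n$ we have $\Q_\Box(S_i)=\Q_\Box(S_i-Sn_i)$. Hence $\Q_\Box/S$ converges to the harmonic Hamiltonian on vectors with finitely many bosons, and these form a core. It follows that orthonormal eigenvectors below $ES$ converge, along subsequences, to orthonormal harmonic eigenvectors. Thus $\limsup\Tr e^{-\Q_\Box/T}$ is at most the sum of the harmonic partition functions of the minima.

The number of minima changes the free energy per spin by $O(\ell^{-2})$. Let $\ell\to\infty$, then $\eta\to0$, then $\chi\uparrow1$ away from $k=0$. The squared Hilbert--Schmidt distance per spin between a box Hessian $h$ and the restricted infinite-lattice Hessian tends to zero. The harmonic free energy is the trace of a continuous function of $ih^{1/2}\Omega h^{1/2}$, and all spectra stay in fixed compact sets away from zero. Polynomial approximation reduces it to traces of products of $h$ and $\Omega$. Per spin, these converge to their Brillouin-zone integrals. With Eq.~(\ref{product}), the lower limit of the left side of Eq.~(\ref{free}) is at least $f(\tau)$.

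For the opposite bound, start from the Gibbs state at temperature $\tau$ of the harmonic Hamiltonian with frequencies $\omega_a$, about one PC state $n$. The Hessian is bounded above and below uniformly in $L$, so the boson numbers $m_i$ have bounded second moments. At each site, map the oscillator isometrically into a spin and an auxiliary register:
\[
\mathcal V|m\rangle=|m\rangle|0\rangle\quad(m\le2S),\qquad \mathcal V|m\rangle=|0\rangle|m\rangle\quad(m>2S).
\]
Here the spin state $|m\rangle$ has $S_i\cdot n_i=S-m$. Let $z_i$ be the transverse vector with components $x_i,y_i$. The Holstein--Primakoff matrix elements give, for any vector $\phi$,
\[
\big\|[(S_i-Sn_i)\mathcal V-\sqrt S\,\mathcal Vz_i]\phi\big\|\le{\rm const}\,\|(m_i+1)\phi\| .
\]
The matrix of $\Q$ is bounded uniformly in $L$ and annihilates $n$. The spin state so obtained therefore has $\langle\Q\rangle/S$ equal to the harmonic energy up to $O(N/\sqrt S)$. By subadditivity, discarding the registers lowers the entropy by at most the sum of their entropies. Each of these tends to zero, because the mean occupation of a register is $O(1/S)$. The Gibbs variational principle completes the proof of Eq.~(\ref{free}).

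Both sides of Eq.~(\ref{free}) are concave in $\tau$, and $f$ is differentiable. The derivatives therefore converge, and with them the entropy and the energy in units of $S$. An oscillator of energy $\varepsilon\ge\Delta_0$ has entropy at most the right side of Eq.~(\ref{entropy}), while the integral on the left is at most the entropy per spin. This proves Theorem 3.

\bigskip
In summary, the Hamiltonian of GSO selects the PC states exactly, with the full dipolar interaction included. At large spin, the free-magnon expression of Ref.~\cite{Quilliam} gives the exact heat absorbed over any interval of temperatures on the scale of the gap. Because Theorem 3 concerns the full trace, it also excludes a finite entropy in domain walls, bound states or competing orders in that limit. Theorems 1 and 2 moreover tolerate some disorder. Raising $J_1$ on individual tetrahedra, or $D_a$ on individual sites, by arbitrary amounts adds nonnegative forms that vanish on the PC space. Such disorder changes no ground state and creates no harmonic mode below $\Delta_0$.

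Several questions remain. Theorem 3 is asymptotic: it gives no error bound at $S=7/2$ and no spectral gap for the interacting Hamiltonian at fixed $S$. It also says nothing about excitations of vanishing density, which a muon might still detect. The best-fit couplings of Ref.~\cite{Quilliam} have $j>0$, so only Theorem 2 covers them, whereas all three theorems cover the later refinements~\cite{Sosin,Paddison}. The case $j>0$ is also the one relevant to Gd$_2$Ti$_2$O$_7$, which orders at $(\frac12\frac12\frac12)$~\cite{GGG}. By Theorem 1, a classical model of the present form with $J\ge4$ and $D_a\ge2.32$ can have such a ground state only if $J_{3a}>J_2$ or $J_{3b}>0$.

\end{document}
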